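\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}

\title[The gap between quenched and annealed connective constants]
{Lower bounds on the gap between quenched and annealed connective constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the self-avoiding paths that survive bond percolation of parameter $p$.
Lacoin proved that on $\bbZ^2$ their growth rate is strictly below the annealed one, with a gap of at least $\exp(-C(1-p)^{-2})$, and predicted that the gap is at least a power of $1-p$.
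We improve the bound on $\bbZ^2$ to $\exp(-o((1-p)^{-1}))$.
We also prove a quantitative Harris criterion, valid in every dimension, which bounds the gap from below in terms of the correlation length of the undiluted walk.
Combined with the correlation length exponent $3/4$ obtained in a recent preprint of OpenAI, it gives the predicted lower bound $(1-p)^{2+o(1)}$ on the honeycomb lattice.
The proof on $\bbZ^2$ encodes the environment by complex random variables, so that subharmonicity replaces the variance estimates of the usual change of measure.
\end{abstract}
\maketitle

\section{Model and results}

\subsection{Introduction}
Remove each edge of a planar lattice independently with a small probability $1-p$. Lacoin \cite{L14} showed that the number of surviving self-avoiding paths is then exponentially smaller than its mean. We study how the rate of this exponential loss depends on $1-p$.

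\subsection{The self-avoiding walk and its correlation length}
The lattice is either $\bbZ^d$, $d\ge2$, or the honeycomb lattice $\bbH$, for which $d=2$. Edges have length one, the origin is a vertex, and $|\cdot|$ is the Euclidean norm. Constants $c,C,C_1,\dots$ depend only on the lattice, and $c,C$ may change from line to line.

Let $\cS_N$ be the set of $N$-step self-avoiding paths from the origin. Set $s_N:=|\cS_N|$ and $\mu:=\lim s_N^{1/N}$. For $t\in(0,1/2]$ the \emph{correlation length} $\xi(t)$ is defined by
\begin{equation}\label{xi}
 \frac1{\xi(t)}:=\sup\Big\{s\ge0:\ \sum_{N\ge 0}(\mu e^{t})^{-N}\sum_{S\in\cS_N}e^{s|S_N|}<\infty\Big\}.
\end{equation}
Every path has $|S_N|\le N$, and some path has $|S_N|\ge N/2$. Therefore
\begin{equation}\label{trivial}
 c\le\xi(t)\le 1/t .
\end{equation}
One expects that $\xi(t)=t^{-\nu+o(1)}$ as $t\to0$, with $\nu=3/4$ in the plane.

\subsection{The quenched connective constant}
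Let $(\omega_e)$ be IID Bernoulli variables of parameter $p$ indexed by the edges, with $p$ above the percolation threshold. An edge is open if $\omega_e=1$, and a path is open if all its edges are. Let $Z_N$ be the number of open paths in $\cS_N$, so that $\bbE[Z_N]=p^Ns_N$.

We write $\mu(p)$ for the essential supremum of $\limsup_N Z_N^{1/N}$. On $\bbZ^d$ this is the quenched connective constant of \cite[Proposition 1.1]{L14}: it is the almost sure value of the $\limsup$ when the origin lies in the infinite cluster. The annealed constant is $p\mu$, and we measure the gap by
\[
 \Delta(p):=\log\frac{p\mu}{\mu(p)}\ \ge 0 .
\]
When $\Delta(p)$ is small it is comparable to $p\mu-\mu(p)$.

\subsection{Main results}
The main theorem of \cite{L14} states that on $\bbZ^2$ the function $\Delta$ is positive on $(1/2,1)$ and strictly decreasing. Its proof yields
\begin{equation}\label{old}
 \Delta(p)\ge c\exp\big(-C(1-p)^{-2}\big).
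\end{equation}
Our first result sharpens both assertions.

\begin{theorem}\label{square}
On $\bbZ^2$ the following statements hold.
\begin{itemize}
\item[(i)] For all $p\in(1/2,1)$ and $t\in(0,1-p]$,
\begin{equation}\label{planar}
 \Delta(p)\ge t^{C}\exp\Big(-C\,\frac{t^2\xi(t)^2}{1-p}\Big).
\end{equation}
\item[(ii)] As $p\to1$,
\[
 \Delta(p)\ge\exp\Big(-\frac{o(1)}{1-p}\Big).
\]
\item[(iii)] For all $1/2<p<p'\le1$,
\[
 \Delta(p)-\Delta(p')\ge\exp\Big(-\frac{C}{p'-p}\Big).
\]
\end{itemize}
\end{theorem}

The second result is a form of the Harris criterion \cite{Har}. It needs no assumption on the walk.

\begin{theorem}\label{harris}
On $\bbZ^d$ and on $\bbH$ there is a constant $C_0$ such that, for every $t\in(0,1/2]$,
\[
 1-p\ \ge\ C_0\,t^2\,\xi(t)^d\big(\log(1/t)\big)^{d-1}\quad\Longrightarrow\quad \Delta(p)\ge t .
\]
In particular, if $\xi(t)\le t^{-\nu+o(1)}$ with $d\nu<2$, then $\Delta(p)\ge(1-p)^{\frac1{2-d\nu}+o(1)}$ as $p\to1$.
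\end{theorem}

For $\bbH$, the preprint \cite{OAI} establishes the following result. As $t\to0$, the convergence threshold in $s$ of
\begin{equation}\label{input}
 \sum_{N\ge0}(\mu e^t)^{-N}\sum_{S\in\cS_N}e^{s\,u\cdot S_N}
\end{equation}
is $t^{3/4+o(1)}$, uniformly over unit vectors $u$. We use this result only in the next corollary, and we have not verified its proof independently.

\begin{corollary}\label{honey}
On the honeycomb lattice, $\Delta(p)\ge(1-p)^{2+o(1)}$ as $p\to1$.
\end{corollary}

\begin{proof}
We have $e^{s|x|}\le\sum_{u}e^{\sqrt2 s\,u\cdot x}$, where $u$ runs over the four signed coordinate vectors. The result on \eqref{input} thus gives $\xi(t)\le t^{-3/4+o(1)}$. Apply Theorem \ref{harris} with $d=2$ and $\nu=3/4$.
\end{proof}

\subsection{Comparison with earlier work and with predictions}
It is argued heuristically in \cite[Section 1.5]{L14} that the planar gap is at least of order $(1-p)^{1/(2-2\nu)}$, which is $(1-p)^2$ when $\nu=3/4$. Theorem \ref{harris} proves this up to an $o(1)$ in the exponent, with $\nu$ the correlation length exponent. Corollary \ref{honey} is the resulting bound on $\bbH$. Under a hypothesis of the form $d\nu<2$ on the volume exponent, \cite[Proposition 3.1]{L14} gives only that $Z_N/\bbE[Z_N]$ tends to zero in probability.

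On $\bbZ^2$ we do not prove a power law. By Theorem \ref{harris}, one would follow from any bound $\xi(t)\le t^{-1+c}$. For Theorem \ref{square}(ii) we use only the sub-ballisticity theorem of Duminil-Copin and Hammond \cite{DH}, which was recently made quantitative in \cite{APPP}. We do not prove a matching upper bound on $\Delta$ for either lattice.

Our arguments follow the scheme of change of measure and coarse graining in \cite{L10,L14}. The test used in \cite{L14} is a quadratic form with kernel $1/|x|$. We replace it by a long chain built from the same kernel. Multibody tests of this kind were introduced for pinning models in \cite{GLT}, and were used by Berger and Lacoin \cite{BL} for the directed polymer in dimension $1+2$. The decomposition of a path into bridges in Section \ref{slow} is a variant of that of Hammersley and Welsh \cite{HW}. The potential theory in Section \ref{complex} is classical \cite{Ran}, but we have not seen it used to analyse a change of measure.

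\section{All but exponentially few paths are slow}\label{slow}

Fix an orthonormal basis $u_1,\dots,u_d$ such that each map $x\mapsto u_a\cdot x$ is injective on the vertices. Almost every basis has this property. Given $t\in(0,1/2]$, write $\xi=\xi(t)$ and set
\begin{equation}\label{r}
 r:=2\xi\log(4\mu/t).
\end{equation}
For $S\in\cS_N$ define
\begin{equation}\label{V}
 V_a(S):=\max_{k\ge0}\ \max_{0\le i_0<\dots<i_k\le N}\ \sum_{j=1}^k\Big(\big|u_a\cdot(S_{i_j}-S_{i_{j-1}})\big|-r\Big).
\end{equation}
We call $S$ \emph{slow} if $V_a(S)\le6t\xi N$ for every $a$, and \emph{fast} otherwise.

\begin{lemma}\label{fast}
There is $K_t<\infty$ such that, for every $N$, at most $K_t\,\mu^Ne^{-tN}$ paths of $\cS_N$ are fast.
\end{lemma}

\begin{proof}
Fix $u\in\{\pm u_1,\dots,\pm u_d\}$ and set $s:=1/(2\xi)$. A \emph{$u$-bridge} is a self-avoiding path on which $x\mapsto u\cdot x$ is minimal at the first vertex and maximal at the last. We first claim that, for any starting vertex,
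\begin{equation}\label{bridge}
 b_n:=\sum_{n\text{-step $u$-bridges }S}e^{s\,u\cdot(S_n-S_0)}\le(\mu e^t)^{n+1}.
\end{equation}
If the lattice is $\bbH$ and $n$ is odd, add to each bridge one step that increases $u\cdot x$. Such a step exists because the three edge vectors at a vertex sum to zero. In all cases we obtain $u$-bridges of a common length $n'\le n+1$, each ending at a translate of its starting vertex. Concatenations of $m$ of them are distinct self-avoiding paths. Hence $(b_n(\mu e^t)^{-n'})^m$ is bounded, uniformly in $m$, by the convergent series in \eqref{xi}. This proves \eqref{bridge}.

Next take a sequence $i_0<\dots<i_k$ attaining the maximum in \eqref{V}. Consecutive increments of $u_a\cdot S$ have opposite signs, since otherwise deleting their common index would gain $r$. Suppose that at some time strictly between $i_{j-1}$ and $i_j$ the value of $u_a\cdot S$ is above both end values. Moving the higher of the two indices to that time then increases the sum, which is impossible. The same holds for values below both end values. So each subpath from time $i_{j-1}$ to time $i_j$ is a $u_a$-bridge or a $(-u_a)$-bridge.

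Choose $K$, depending on $t$, with $s_i\le K(\mu e^t)^i$ for all $i$. We use this bound for the parts of $S$ before $i_0$ and after $i_k$, and \eqref{bridge} for the $k$ bridges. By \eqref{r} we have $2\mu e^te^{-sr}\le t$, and therefore
\[
 \sum_{S\in\cS_N}e^{sV_a(S)}\le K^2(\mu e^t)^N\sum_{k\ge0}\binom{N+1}{k+1}t^k
 \le \frac{K^2e^t}{t}\,\mu^Ne^{2tN}.
\]
A fast path has $sV_a(S)>3tN$ for some $a$, and the lemma follows.
\end{proof}

Let $Z_N^{\rm slow}$ and $Z_N^{\rm fast}$ count the open slow and fast paths. By Lemma \ref{fast}, Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{Zfast}
 \limsup_{N\to\infty}\,(Z_N^{\rm fast})^{1/N}\le p\mu e^{-t}.
\end{equation}

\section{Proof of the Harris criterion: Theorem \ref{harris}}

Write $\gep:=1-p$. In view of \eqref{Zfast}, only slow paths need to be considered.

\subsection{Coarse graining}
For a slow path $S$, set $\tau_0:=0$, and let $\tau_{j+1}$ be the first time $i>\tau_j$ at which $|S_i-S_{\tau_j}|\ge2dr$. Let $\tau_J$ be the last of these times. We use the sequence $(\tau_j)$ in \eqref{V} and sum over $a$. Since $|x|\le\sum_a|u_a\cdot x|$, this gives $Jdr\le\sum_aV_a(S)$, so
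\[
 J\le 6t\xi N/r\le3tN .
\]
The \emph{skeleton} of $S$ is the sequence $y=(y_0,\dots,y_J)$, where $y_j$ is a point of $r\bbZ^d$ closest to $S_{\tau_j}$, with ties broken by a fixed rule.

By \eqref{trivial} we have $r\ge c$, so $|y_{j+1}-y_j|\le Cr$. Hence there are at most $C_1^{3tN+1}$ skeletons. A path with skeleton $y$ only uses edges within distance $Cr$ of one of the $y_j$. Call this set of edges $E_y$. For $N$ large,
\[
 |E_y|\le Cr^d(J+1)\le W:=C_2\,t\,\xi\,r^{d-1}N .
\]
We may assume that a slow path exists, and then $W\ge N$.

\subsection{Change of measure}
Let $Z_N(y)$ be the number of open slow paths with skeleton $y$. Set $\lambda:=N/(4W)\le1/4$ and
\[
 f_y:=\prod_{e\in E_y}\big(1+\lambda(p-\omega_e)\big).
\]
Each factor has mean one, and equals $1-\lambda\gep$ when $e$ is open. Therefore
\[
 \bbE[f_yZ_N(y)]\le p^Ns_Ne^{-\lambda\gep N}.
\]
For $x\ge-1/2$ we have $(1+x)^{-1}\le1-x+2x^2$, which gives $\bbE[1/f_y]\le e^{2\lambda^2\gep W}$. By the Cauchy--Schwarz inequality,
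\[
 \bbE\big[Z_N(y)^{1/2}\big]\le(p^Ns_N)^{1/2}\exp\Big(-\frac{\gep N^2}{16W}\Big).
\]
The square root is subadditive, so summing over skeletons yields
\[
 \bbE\big[(Z_N^{\rm slow})^{1/2}\big]\le C_1(p^Ns_N)^{1/2}
 \exp\Big(3tN\log C_1-\frac{\gep N}{16C_2\,t\,\xi\,r^{d-1}}\Big).
\]
By \eqref{r}, $\xi r^{d-1}\le C\xi^d(\log(1/t))^{d-1}$. If $C_0$ is large enough, the hypothesis of the theorem thus makes the last exponential at most $e^{-tN/2}$. The Borel--Cantelli lemma then gives $\limsup(Z_N^{\rm slow})^{1/N}\le p\mu e^{-t}$ almost surely. Together with \eqref{Zfast}, this proves that $\Delta(p)\ge t$.

For the last assertion of the theorem, take $t=(1-p)^{\frac1{2-d\nu}+\eta}$ with $\eta>0$ arbitrary. \qed

\section{Proof of Theorem \ref{square}(i) and (ii)}

\subsection{About the proof}
From now on the lattice is $\bbZ^2$. The whole of Theorem \ref{square} rests on the following estimate, which applies to an arbitrary family of paths.

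\begin{proposition}\label{key}
There is an absolute constant $K$ with the following property. Let $q\in(1/2,1)$, $\gep:=1-q$ and $v>0$. Let $L_0\ge1$ and $L$ be integers such that
\begin{equation}\label{L}
 L\ge\max\big(K,\ L_0^2,\ 1/\gep,\ e^{Kv^2/\gep}\big).
\end{equation}
For each $N$, let $\Gamma_N\subset\cS_N$ be a deterministic set of paths satisfying
\begin{equation}\label{speed}
 \sum_{i=0}^{N-\ell}|S_{i+\ell}-S_i|\le v\ell N\qquad\text{for all }\ell\in[L_0,L].
\end{equation}
Then, for percolation of parameter $q$, almost surely for all large $N$,
\[
 \#\{S\in\Gamma_N:\ S\text{ is open}\}\le N^2q^N|\Gamma_N|\exp\Big(-\frac{N}{8L^8}\Big).
\]
\end{proposition}

We write $\bbP_S$ for the law of the environment conditioned on $S$ being open. The plan is to construct a local polynomial of the environment which is unlikely to be large under $\bbP$, but is large with a fair probability under $\bbP_S$.

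The polynomial has degree of order $\log L$, and its variance under $\bbP_S$ would be hard to control. We avoid computing it. Instead we evaluate the polynomial on complex variables, chosen so that the edges off $S$ cannot decrease the expected logarithm of its modulus.

\subsection{A complex encoding of the environment}\label{complex}

\begin{lemma}\label{zeta}
Let $\omega$ be a Bernoulli variable of parameter $q=1-\gep\in(1/2,1)$. It can be coupled with a complex random variable $\zeta$ such that
\[
 |\zeta|\le10/\gep,\qquad \bbE[\zeta]=0,\qquad \bbE[|\zeta|^2]\le221/\gep,
\]
and such that, for all $a,b\in\bbC$,
\begin{equation}\label{jensen}
 \bbE\big[\log|a+b\zeta|\big]\ge\log|a|,\qquad
 \bbE\big[\log|a+b\zeta|\ \big|\ \omega=1\big]\ge\log|a+b| .
\end{equation}
\end{lemma}

\begin{proof}
Set $R:=10/\gep\ge20$. For $|y|<R$, let $\pi_y$ be the harmonic measure of the circle $\{|w|=R\}$ seen from $y$. The Poisson kernel gives $d\pi_1/d\pi_0\le\frac{R+1}{R-1}\le1/q$. Hence $(\pi_0-q\pi_1)/\gep$ is a probability measure, and we take it as the law of $\zeta$ given $\omega=0$.

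Given $\omega=1$, we set $\zeta:=1+\eta$, where $\eta$ is rotation invariant and
\[
 \bbP(|\eta|>\rho)=\min(1,6/\rho)\,\ind_{\{\rho<R-1\}} .
\]
Clearly $|\zeta|\le R$. Since $\pi_y$ has mean $y$, we have $\bbE[\zeta]=q-q=0$. Also $\bbE[|\eta|^2]\le12R$, so $\bbE[|\zeta|^2]\le\gep R^2+1+12R\le221/\gep$.

To prove \eqref{jensen} we may assume that $b=-1$ and $a=z$. By continuity we may also assume that $z\notin\{0,1\}$. Set $\rho:=|z-1|$. Averaging over the argument of $\eta$ gives
\[
 \bbE\big[\log|z-\zeta|\ \big|\ \omega=1\big]=\bbE\big[\max(\log\rho,\log|\eta|)\big]=\log\rho+\varphi(\rho),
\]
where $\varphi(\rho):=\int_\rho^\infty\bbP(|\eta|>x)\,dx/x\ge0$. This is the second inequality in \eqref{jensen}.

For the first one, recall that $\int\log|z-w|\,\pi_y(dw)=\log|z-y|+g(y,z)$. Here $g$ is the Green function of the disc:
\[
 g(y,z)=\log\frac{|R^2-\bar yz|}{R\,|z-y|}\quad\text{if }|z|<R,\qquad g(y,z)=0\quad\text{otherwise}.
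\]
It follows that
\[
 \bbE\big[\log|z-\zeta|\big]-\log|z|=q\varphi(\rho)+g(0,z)-q\,g(1,z),
\]
and we must show that the right-hand side is non-negative.

If $|z|\ge R/2$, the function $g(\cdot,z)$ is non-negative and harmonic in the open disc of radius $R/2$. Harnack's inequality gives $g(1,z)\le\frac{R+2}{R-2}\,g(0,z)\le g(0,z)/q$, as required.

If $|z|<R/2$, it suffices to show that $\varphi(\rho)\ge g(1,z)-g(0,z)$. We have
\[
 g(1,z)-g(0,z)=\log\frac{|z|}{\rho}+\log\Big|1-\frac z{R^2}\Big|\le\log\Big(1+\frac1\rho\Big)+\frac1{2R},
\]
and $\rho\le R/2+1\le\frac23(R-1)$. For $\rho\ge6$,
\[
 \varphi(\rho)=\frac6\rho-\frac6{R-1}\ge\frac2\rho\ge\frac1\rho+\frac1{2R}.
\]
For $\rho<6$,
\[
 \varphi(\rho)=\log\frac6\rho+\varphi(6)\ge\log\frac6\rho+\frac13\ge\log\frac7\rho+\frac1{40}.
\]
In both cases the required inequality follows.
\end{proof}

We enlarge the probability space so that the pairs $(\omega_e,\zeta_e)$ are IID with the law given by Lemma \ref{zeta}.

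Let $F$ be a polynomial in finitely many of the $\zeta_e$ which is affine in each variable. Under $\bbP_S$ the $\zeta_e$ remain independent. We integrate them out one at a time, using the second inequality of \eqref{jensen} for $e\in S$ and the first for $e\notin S$. This is legitimate because $\log|F|$ is bounded above. We obtain
\begin{equation}\label{sub}
 \bbE_S\big[\log|F(\zeta)|\big]\ge\log|F(\ind_S)|,
\end{equation}
where $\ind_S$ is the indicator function of the set of edges of $S$.

\subsection{The chain polynomial}
We identify each edge with its midpoint. Set
\[
 k:=\lceil10\log L\rceil,\qquad n:=kL,\qquad
 f(e,e'):=\frac{\ind_{\{0<|e-e'|\le L\}}}{|e-e'|}.
\]
If $K$ is large then $n\le L^2$. Because the lattice is planar, there is $C_3\ge1$ such that
\begin{equation}\label{f}
 \sum_{e'}f(e,e')^2\le C_3\log L,\qquad\sum_{e'}f(e,e')\le C_3L .
\end{equation}
For an edge $e_0$ and a set $A$ of $k$ other edges, define
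\[
 w(e_0,A):=\max\ \prod_{j=1}^kf(e_{j-1},e_j),
\]
where the maximum is over all orderings $(e_1,\dots,e_k)$ of $A$. Taking a maximum rather than a sum is what avoids a factor $k!$ in the second moment. Set
\[
 F_{e_0}(\zeta):=\Big(\frac{\gep}{221\,C_3\log L}\Big)^{k/2}\sum_Aw(e_0,A)\prod_{e\in A}\zeta_e .
\]
This polynomial only involves edges within distance $n$ of $e_0$. We say that $e_0$ is \emph{marked} if $|F_{e_0}(\zeta)|\ge e^k$.

Distinct monomials are orthogonal in $L^2(\bbP)$. Bounding each maximum by the sum over orderings, we get from \eqref{f} and \eqref{L} that
\begin{equation}\label{bounds}
 \bbE\big[|F_{e_0}|^2\big]\le1,\qquad |F_{e_0}|\le(10C_3L/\gep)^k\le L^{3k}.
\end{equation}
In particular,
\begin{equation}\label{null}
 \bbP(e_0\text{ is marked})\le e^{-2k}\le L^{-20}.
\end{equation}

\begin{lemma}\label{planted}
Let $N\ge4n$ and $S\in\Gamma_N$. At least $N/2$ edges $e$ of $S$ satisfy $\bbP_S(e\text{ is marked})\ge1/n$.
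\end{lemma}

\begin{proof}
Let $x_i:=(S_{i-1}+S_i)/2$ be the $i$-th edge of $S$. Then $0<|x_{i+\ell}-x_i|\le\ell$ for $\ell\ge1$, and \eqref{speed} implies
\begin{equation}\label{speed2}
 \sum_{i=1}^{N-\ell}\frac{|x_{i+\ell}-x_i|}{\ell}\le vN\qquad\text{for all }\ell\in[L_0,L].
\end{equation}
Set $H:=\sum_{\ell=L_0}^L1/\ell$. Since $L\ge L_0^2$, we have $H\ge\frac12\log L$. Let $\ell_1,\dots,\ell_k$ be IID variables taking each value $\ell\in[L_0,L]$ with probability $1/(H\ell)$, and let $\mathbf E$ denote the corresponding expectation. For $1\le i\le N-n$, put $i_j:=i+\ell_1+\dots+\ell_j$ (with $i_0=i$) and
\[
 U_i:=\frac1k\sum_{j=1}^k\mathbf E\Big[\frac{|x_{i_j}-x_{i_{j-1}}|}{\ell_j}\Big].
\]
Fixing the $\ell_j$ and summing over $i$, we see from \eqref{speed2} that $\sum_iU_i\le vN$. Hence $U_i\le4v$ for at least $N-n-N/4\ge N/2$ values of $i$. Fix such an $i$.

Different sequences $(\ell_1,\dots,\ell_k)$ give different sets $\{x_{i_1},\dots,x_{i_k}\}$. We bound $w$ from below by using the order in which $S$ visits these edges, and then apply Jensen's inequality twice:
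\[
 \sum_{A\subset S}w(x_i,A)\ \ge\ H^k\,\mathbf E\Big[\prod_{j=1}^k\frac{\ell_j}{|x_{i_j}-x_{i_{j-1}}|}\Big]
 \ \ge\ \Big(\frac H{U_i}\Big)^k\ \ge\ \Big(\frac{\log L}{8v}\Big)^k .
\]
By \eqref{L}, if $K$ is large enough,
\[
 F_{x_i}(\ind_S)\ge\Big(\frac{\gep\log L}{64\cdot221\,C_3\,v^2}\Big)^{k/2}\ge e^{2k}.
\]
Combining \eqref{sub} with the upper bound in \eqref{bounds}, we obtain
\[
 2k\le\bbE_S\big[\log|F_{x_i}|\big]\le k+3k(\log L)\,\bbP_S(x_i\text{ is marked}).
\]
The last probability is therefore at least $1/(3\log L)\ge1/n$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $N\ge4n$ and $S\in\Gamma_N$. A ball of radius $2n$ contains at most $Cn^2$ edges. From the edges provided by Lemma \ref{planted} we can thus select a set $\mathcal A(S)$ of at least $N/n^3$ edges at mutual distance larger than $2n$.

Under $\bbP_S$ these edges are marked independently, each with probability at least $1/n$. Set $J:=\lceil N/(2n^4)\rceil$, and let $D_S$ be the event that fewer than $J$ edges of $\mathcal A(S)$ are marked. The Chernoff bound gives
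\begin{equation}\label{chernoff}
 \bbP_S(D_S)\le\exp\Big(-\frac N{8n^4}\Big)\le\exp\Big(-\frac N{8L^8}\Big).
\end{equation}

Let $B_N$ be the event that there exist marked edges $e_1,\dots,e_J$, at mutual distance larger than $2n$, such that
\begin{equation}\label{chain}
 |e_1|+\sum_{j=2}^J|e_j-e_{j-1}|\le N .
\end{equation}
With $\theta:=J/N\le1$, the number of sequences of edges satisfying \eqref{chain} is at most
\[
 e^{\theta N}\Big(\sup_{z\in\mathbb R^2}\sum_ee^{-\theta|e-z|}\Big)^J\le(C\theta^{-2})^J\le(Cn^8)^J\le(CL^{16})^J .
\]
By \eqref{null} and independence, $\bbP(B_N)\le(CL^{-4})^J\le e^{-J}$ when $K$ is large. So almost surely $B_N$ fails for all large $N$.

Any $J$ edges of a path in $\cS_N$, listed in the order of the path, satisfy \eqref{chain}. When $B_N$ fails, $D_S$ therefore occurs for every $S\in\Gamma_N$. The number of open paths in $\Gamma_N$ is then equal to
\[
 Y_N:=\sum_{S\in\Gamma_N}\ind_{\{S\text{ is open}\}}\ind_{D_S}.
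\]
By \eqref{chernoff}, $\bbE[Y_N]\le q^N|\Gamma_N|\exp(-N/(8L^8))$. Markov's inequality and the Borel--Cantelli lemma complete the proof. \qed

\subsection{Proof of Theorem \ref{square}(i)}
Let $0<t\le1-p$, and let $\Gamma_N$ be the set of slow paths of Section \ref{slow}. We apply \eqref{V} to each residue class modulo $\ell$. For $S\in\Gamma_N$ and $a=1,2$ this gives
\[
 \sum_{i=0}^{N-\ell}\big|u_a\cdot(S_{i+\ell}-S_i)\big|\le\ell V_a(S)+rN\le(6t\xi\ell+r)N .
\]
Set $L_0:=\lceil t^{-1}\log(4\mu/t)\rceil$. For $\ell\ge L_0$ we have $r\le2t\xi\ell$, so \eqref{speed} holds with $v:=16t\xi$.

Since $t\le1-p<1/2$, we can choose $L\ge1/t$ which satisfies \eqref{L} with $q=p$, and such that
\[
 \log L\le C\Big(\log\frac1t+\frac{t^2\xi(t)^2}{1-p}\Big).
\]
Proposition \ref{key} bounds $Z_N^{\rm slow}$, and \eqref{Zfast} bounds $Z_N^{\rm fast}$. Together they give
\[
 \Delta(p)\ge\min\Big(t,\frac1{8L^8}\Big)=\frac1{8L^8},
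\]
which implies \eqref{planar}. \qed

\subsection{Proof of Theorem \ref{square}(ii)}
We use \cite[Theorem 1.1]{DH}. It states that for every $\beta>0$ there is $c_\beta>0$ such that, for $N$ large, at most $e^{-c_\beta N}s_N$ paths of $\cS_N$ reach distance $\beta N$ from the origin.

Split the series in \eqref{xi} according to whether $|S_N|<\beta N$. Both parts converge when $s<\min(t/\beta,c_\beta)$. Thus $t\xi(t)\le\beta$ whenever $t\le\beta c_\beta$, and so $t\xi(t)\to0$ as $t\to0$. Taking $t=1-p$ in \eqref{planar} gives
\[
 \log\frac1{\Delta(p)}\le C\log\frac1{1-p}+\frac{o(1)}{1-p},
\]
which is the claim. \qed

\section{Diluting a dilute lattice: proof of Theorem \ref{square}(iii)}

As in \cite[Section 4]{L14}, we obtain percolation of parameter $p$ by thinning percolation of parameter $p'$. Let $\omega'$ and $\omega''$ be independent, with parameters $p'$ and $q:=p/p'\in(1/2,1)$. Then $\omega_e:=\omega'_e\omega''_e$ has parameter $p$.

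Condition on $\omega'$, and let $\Gamma_N$ be the set of paths of $\cS_N$ that are open for $\omega'$. Every path satisfies \eqref{speed} with $v=1$ and $L_0=1$. Since $1-q\ge p'-p$, we can choose $L$ satisfying \eqref{L} with $\log L\le C/(p'-p)$.

Proposition \ref{key}, applied to $\omega''$, shows that almost surely, for all large $N$,
\[
 Z_N(\omega)\le N^2q^NZ_N(\omega')\exp\Big(-\frac N{8L^8}\Big).
\]
Hence $\mu(p)\le q\,\mu(p')\exp(-1/(8L^8))$. Equivalently, $\Delta(p)-\Delta(p')\ge1/(8L^8)$, and (iii) follows. \qed

\end{document}
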